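\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{thm}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Three Results on Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Reimer's average set size theorem by a boundary term, and deduce Frankl's conjecture for union-closed families with small influences. In particular, the conjecture holds for transitive families $\F\subseteq 2^{[n]}$ with $|\F|\geq 2^n/n^{\gamma}$, for any fixed $\gamma<\frac15$ and large $n$. We show that the largest possible measure of the upper shadow of a union-closed family of density at most $\rho$ is $\rho^{1/2+o(1)}$, which disproves a conjecture of Karpas. Finally, we show that Frankl's conjecture is equivalent to several statements that look much stronger, including a positive answer to Sawin's coupling question, the monotone weighted conjecture, and a Shearer-type inequality for projections.
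\end{abstract}

\section{Introduction}

A family $\F\subseteq 2^{[n]}$ is \textit{union-closed} if it contains the union of any two of its members. We write $\mu$ for the uniform measure on $2^{[n]}$, and call $\mu(\F)=|\F|/2^n$ the \textit{density} of $\F$. The \textit{frequency} $p_i(\F)$ of an element $i$ is the fraction of the members of $\F$ that contain $i$, and $i$ is \textit{abundant} if $p_i(\F)\geq\frac12$. The central problem about these families is due to Frankl.

\begin{conj}\label{frankl}
Every union-closed family that contains a non-empty set has an abundant element.
\end{conj}

The survey \cite{BS} covers the work done up to 2015. In 2022 Gilmer \cite{Gilmer} used entropy to find an element of frequency at least $0.01$. This was soon raised to $\frac{3-\sqrt5}{2}$ \cite{AHS,CL,Sawin}. Dependent couplings, introduced by Sawin \cite{Sawin} and developed further by Liu \cite{Liu} and others, have since given $0.38288$ \cite{Jiang}. We do not prove Conjecture \ref{frankl}, and we do not improve this constant. Our results concern the exact constant $\frac12$, and the shadow problem raised in \cite{Karpas}.

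The conjecture is known for very large families. Reimer \cite{Reimer} showed that the average size of a member of a union-closed family $\F$ is at least $\frac12\log|\F|$, where $\log=\log_2$ throughout. By refining his argument, Balla, Bollob\'as and Eccles \cite{BBE} proved the conjecture for density at least $\frac23$, and Eccles \cite{Eccles} went slightly below that. Karpas \cite{Karpas} brought in Boolean analysis and reached density $\frac12-c$ for an absolute constant $c>0$. See \cite{Gendler} for biased measures. None of these results applies when the density tends to zero.

Our first theorem adds a boundary term to Reimer's inequality. Put $\|\F\|=\sum_{A\in\F}|A|$, and let $d(\F)$ be the number of pairs $(A,i)$ with $i\in A\in\F$ and $A\setminus i\notin\F$.

\begin{thm}\label{reimer}
Every non-empty union-closed family $\F$ satisfies
\[ \|\F\|\geq \tfrac12|\F|\log|\F|+\tfrac14 d(\F). \]
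\end{thm}

Define the \textit{relative influence} $\delta_i$ of an element $i$ to be the fraction of $A\in\F$ for which $A\triangle\{i\}\notin\F$. The edge-isoperimetric inequality says that $\sum_i\delta_i\geq\log(1/\rho)$ for every family of density $\rho$. We show that a counterexample to Conjecture \ref{frankl} must come within a factor $4$ of this minimum.

\begin{thm}\label{influence}
Let $\F\subseteq 2^{[n]}$ be union-closed, of density $0<\rho\leq\frac12$, and with average set size less than $n/2$. Then
\[ \sum_{i=1}^n\delta_i<4\log\frac1\rho \qquad\text{and}\qquad \sum_{i=1}^n\delta_i^2>\frac{\rho^5}{110}. \]
\end{thm}

Thus, at every density, the conjecture holds for the families with $\sum_i\delta_i^2\leq\rho^5/110$. Call $\F$ \textit{transitive} if it is invariant under a transitive group of permutations of $[n]$. The conjecture is open for such families, although it is known for those generated by the translates of one set in an abelian group \cite{AEL}.

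\begin{cor}\label{transitive}
Fix $\gamma<\frac15$. For large $n$, Conjecture \ref{frankl} holds for every transitive union-closed family $\F\subseteq2^{[n]}$ with $|\F|\geq 2^n/n^\gamma$.
\end{cor}

Our second result is about the upper shadow $\partial^+\F=\{A\cup i: A\in\F,\ i\notin A\}$. Let $\eta(\rho)$ be the supremum of $\mu(\partial^+\F\setminus\F)$ over all $n$ and all union-closed $\F\subseteq 2^{[n]}$ of density at most $\rho$. Karpas \cite{Karpas} proved that $\eta(\rho)\leq\frac12$, and asked how this bound decays with $\rho$. He conjectured that subcubes are extremal, that is, $\eta(\rho)\leq\rho\log(1/\rho)$ for $\rho=2^{-k-1}$. (In his notation, $\hat f(\emptyset)=2\mu(\F)-1$ and $I^+(f)=2\mu(\partial^+\F\setminus\F)$.) We determine the correct exponent.

\begin{thm}\label{shadow}
For $0<\rho\leq\frac14$,
\[ \sqrt{2\rho}\;e^{-\sqrt{2\rho}}\;\leq\;\eta(\rho)\;\leq\;\sqrt\rho\cdot 2^{O(\sqrt{\log(1/\rho)})}. \]
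Moreover $\eta(\frac1{16})>\frac14$, so the conjecture of \cite{Karpas} fails already for $k=3$.
\end{thm}

Our last theorem identifies several statements with Conjecture \ref{frankl} itself. Sawin \cite{Sawin} asked whether statement (b) below is true, and noted that it would imply the conjecture. Weighted statements such as (c) were proposed in the Polymath11 project \cite{Polymath}. A related version, in which one assumes only $w(A\cup B)\geq\min\{w(A),w(B)\}$, is false \cite{Wang}. We write $H$ for entropy, $\F\vee\G=\{A\cup B:A\in\F,\ B\in\G\}$, and $\F|_J=\{A\cap J:A\in\F\}$.

\begin{thm}\label{equivalent}
The following statements, each asserted for all $n$, are equivalent.
\begin{enumerate}
\item[(a)] Conjecture \ref{frankl} holds.
\item[(b)] Let $\nu$ be a probability measure on $2^{[n]}$ with positive entropy, under which every element has probability less than $\frac12$. Then there are random sets $A,B$, each with law $\nu$, such that $H(A\cup B)>H(A)$.
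\item[(c)] Let $\F$ be union-closed and contain a non-empty set, and let $w:\F\to(0,\infty)$ satisfy $w(A)\leq w(B)$ whenever $A\subseteq B$. Then the members containing some one element carry at least half of the total weight.
\item[(d)] Let $\G,\G'$ be independent, identically distributed random non-empty union-closed subfamilies of $2^{[n]}$, with $\E\,p_i(\G)\leq p$ for all $i$. Then
\[ \E\log|\G\vee\G'|\geq 2(1-p)\,\E\log|\G|. \]
\item[(e)] Let $\F$ be non-empty and union-closed, and let $J$ be a random subset of $[n]$ with $\mathbb P(i\in J)\geq p_i(\F)$ for all $i$. Then $\E\log\big|\F|_J\big|\geq\frac12\log|\F|$.
\item[(f)] If $\F$ is union-closed and $1\leq k\leq\log|\F|$, then the $k$ most frequent elements have average frequency at least $\frac12$.
\item[(g)] For some function $\varepsilon(n)\to0$, Conjecture \ref{frankl} holds for all union-closed $\F\subseteq2^{[n]}$ of density at least $\varepsilon(n)$.
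\end{enumerate}
\end{thm}

By (b), nothing is lost when the entropy method forgets the family and keeps only a measure, provided that all couplings are allowed. Statement (f) should be compared with the bounds on the $k$th frequency in \cite{DasWu}. By (g), removing transitivity from Corollary \ref{transitive} would prove the whole conjecture.

Section 2 collects the tools. Section 3 proves Theorems \ref{reimer} and \ref{influence} and Corollary \ref{transitive}. Sections 4 and 5 prove Theorems \ref{shadow} and \ref{equivalent}, and Section 6 lists some open problems.

\section{Preliminaries}

\subsection{Boolean Analysis}

We use the following version of the KKL theorem \cite{KKL}, due to Falik and Samorodnitsky \cite{FS}. We recall its proof in order to fix the constants.

\begin{lemma}\label{fs}
Every family of density $0<\rho<1$ satisfies
\[ \sum_i\delta_i\geq(1-\rho)\ln\frac{1-\rho}{\rho\sum_i\delta_i^2}. \]
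\end{lemma}

\begin{proof}
For $g:\{0,1\}^n\to\mathbb R$, put $D_ig(x)=\frac12(g(x)-g(x\oplus e_i))$ and
\[ \mathcal E(g)=\sum_i\|D_ig\|_2^2=\sum_S|S|\,\hat g(S)^2. \]
The logarithmic Sobolev inequality \cite{Gross} and Jensen's inequality give
\[ 2\mathcal E(g)\geq\Ent(g^2)\geq\|g\|_2^2\ln\frac{\|g\|_2^2}{\|g\|_1^2}. \]
Let $f$ be the indicator function of the family, so that $\|D_if\|_1=\rho\delta_i$ and $2\mathcal E(f)=\rho\sum_i\delta_i$. Let $f_i=\E[D_if\mid x_1,\dots,x_i]$. This is the part of the Fourier expansion of $f$ on the sets whose largest element is $i$. Hence $\sum_i\mathcal E(f_i)=\mathcal E(f)$ and $\sum_i\|f_i\|_2^2=\rho(1-\rho)$. Also $\|f_i\|_1\leq\rho\delta_i$. Apply the last display to each non-zero $f_i$, add, and use the log-sum inequality.
\end{proof}

We also use Daykin's inequality \cite{Daykin}: for all $\Pp,\Q\subseteq2^{[n]}$ we have $|\Pp||\Q|\leq|\Pp\vee\Q||\Pp\wedge\Q|$, where $\Pp\wedge\Q$ is the family of pairwise intersections. In particular,
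\begin{equation}\label{daykin}
\mu(\Pp)\mu(\Q)\leq\mu(\Pp\vee\Q).
\end{equation}

\subsection{Union-closed Families}

We often write $i$ for $\{i\}$. A set $X$ \textit{covers} $A$ if $X=A\cup i$ for some $i\notin A$. If $X$ covers two different sets, then it is their union. This gives the observation on which \cite{Karpas} is based.

\begin{lemma}\label{cover}
If $\F$ is union-closed and $X\notin\F$, then $X$ covers at most one member of $\F$.
\end{lemma}

Let $e(\F)$ be the number of edges of the cube with both ends in $\F$. Counting the edges that go down and up from members of $\F$, we get
\begin{equation}\label{edges}
d(\F)=\|\F\|-e(\F),\qquad |\F|\sum_i\delta_i=n|\F|-2e(\F).
\end{equation}

\section{Frankl's conjecture for families with small influences}

For a union-closed family $\F\subseteq2^{[n]}$ with $n\geq1$, put
\[ \F^0=\{A\in\F:n\notin A\},\qquad \F^1=\{A\setminus n: n\in A\in\F\}, \]
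and let $\Pp=\F^0\cup\F^1$ and $\Q=\F^0\cap\F^1$. These are four union-closed subfamilies of $2^{[n-1]}$, possibly empty. The map $A\mapsto A\setminus n$ is a bijection from $\F\setminus\Q$ to $\Pp$. We define a set $M_\F(A)\subseteq[n]\setminus A$ for each $A\in\F$ by recursion on $n$, starting from $M_\F(\emptyset)=\emptyset$ when $n=0$:
\[ M_\F(A)=\begin{cases} M_\Q(A)\cup n & \text{if } A\in\Q,\\ M_\Pp(A\setminus n)&\text{otherwise.}\end{cases} \]
The complement of $M_\F(A)$ is the image of $A$ under Reimer's up-compression. Let $m(\F)=\sum_{A\in\F}|M_\F(A)|$. Then
\begin{equation}\label{recursion}
m(\F)=m(\Pp)+m(\Q)+|\Q|,\qquad \|\F\|=\|\Pp\|+\|\Q\|+|\F^1|.
\end{equation}
The first of our two lemmas is essentially Reimer's \cite{Reimer}.

\begin{lemma}\label{kraft}
If $\F$ is non-empty and union-closed, then $|\F|\log|\F|\leq\|\F\|+m(\F)$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that if $A,B\in\F$ and $B$ is disjoint from $M_\F(A)$, then $B\subseteq A$. The case $n=0$ is trivial.

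Suppose $A\notin\Q$. By induction in $\Pp$, we have $B\setminus n\subseteq A\setminus n$. If $n\in B\setminus A$, then $A\cup n=A\cup B\in\F$, contradicting $A\notin\Q$. So $B\subseteq A$.

Suppose $A\in\Q$. Then $n\notin B$, and both $A\cup B$ and $(A\cup n)\cup B$ lie in $\F$. So $A\cup B$ is a member of $\Q$ that is disjoint from $M_\Q(A)$. By induction, $A\cup B\subseteq A$.

Hence, whenever $A\subseteq X\subseteq[n]\setminus M_\F(A)$, the set $A$ is the largest member of $\F$ inside $X$. These intervals are therefore disjoint for different $A$, and so $\sum_{A\in\F}2^{-|A|-|M_\F(A)|}\leq1$. The lemma follows from Jensen's inequality.
\end{proof}

Reimer completes his proof with the edge-isoperimetric inequality. We use Lemma \ref{cover} instead, to limit the number of edges that compression creates.

\begin{lemma}\label{newedges}
If $\F$ is union-closed, then $2m(\F)\leq\|\F\|+e(\F)$.
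\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $e'$ be the number of edges joining $\F^0\setminus\F^1$ to $\F^1\setminus\F^0$. Considering each edge separately, we see that
\[ e(\Pp)+e(\Q)=e(\F^0)+e(\F^1)+e'=e(\F)-|\Q|+e'. \]
If $B\subset B'$ with $B\in\F^1$ and $B'\in\F^0$, then $B'\cup n=(B\cup n)\cup B'\in\F$, so $B'\in\F^1$. Thus every edge counted by $e'$ has its lower end in $\F^0$ and its upper end in $\F^1\setminus\F^0$. By Lemma \ref{cover}, applied to $\F^0$, the upper end determines the edge. Hence $e'\leq|\F^1|-|\Q|$. By (\ref{recursion}) and induction,
\begin{align*}
2m(\F)&\leq\|\Pp\|+\|\Q\|+e(\Pp)+e(\Q)+2|\Q|\\
&=\|\F\|+e(\F)+e'+|\Q|-|\F^1|\;\leq\;\|\F\|+e(\F).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{reimer}]
By the two lemmas and (\ref{edges}),
\[ |\F|\log|\F|\leq\tfrac32\|\F\|+\tfrac12e(\F)=2\|\F\|-\tfrac12d(\F).\qedhere \]
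\end{proof}

\begin{proof}[Proof of Theorem \ref{influence}]
Put $c=\log(1/\rho)$ and $s=\|\F\|/|\F|<n/2$. Theorem \ref{reimer} says that $d(\F)/|\F|\leq4s-2(n-c)$. By (\ref{edges}),
\[ \sum_i\delta_i=n-2s+\frac{2d(\F)}{|\F|}\leq4c-3(n-2s)<4c. \]
Since $\rho\leq\frac12$, we have $c\leq\frac1\rho-1$, and hence $\frac{c}{1-\rho}\leq c+1$. Also $e^{-4c}=\rho^{4/\ln2}\geq\rho^6$. Lemma \ref{fs} now gives
\[ \sum_i\delta_i^2\geq\frac{1-\rho}{\rho}\exp\Big(-\frac{4c}{1-\rho}\Big)\geq\frac{\rho^5}{2e^4}>\frac{\rho^5}{110}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{transitive}]
Let $\F$ be a transitive counterexample of density $\rho$. By \cite{Karpas}, $\rho<\frac12$. All frequencies are below $\frac12$, so the average set size is below $n/2$. All the $\delta_i$ are equal, so Theorem \ref{influence} gives
\[ \frac{\rho^5}{110}<\frac1n\Big(\sum_i\delta_i\Big)^2<\frac{16\log^2(1/\rho)}{n}. \]
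This is false if $\rho\geq n^{-\gamma}$ and $n$ is large.
\end{proof}

\section{Upper shadows of sparse union-closed families}

\subsection{The lower bound}

The construction combines a constant weight code of Graham and Sloane \cite{GS} with a variant of the tribes function of Ben-Or and Linial \cite{BL}. Fix $\lambda>0$ and an integer $g\geq2$, and let $w>g$ be a prime. For $X\subseteq\mathbb Z_w$, write $X^c$ for its complement, and put
\[ \mathcal C=\Big\{X:|X^c|=g,\ \sum_{x\in X^c}x=0\Big\}, \]
\[ \mathcal T=\mathcal C\cup\{X:|X^c|\leq g-2\},\qquad \mathcal U=\mathcal C\cup\{X:|X^c|\leq g-1\}. \]
Translating $X^c$ makes its sum run through all of $\mathbb Z_w$, so $|\mathcal C|=\binom wg/w$. The complements of two different members of $\mathcal C$ share at most $g-2$ elements. Hence $\mathcal T$ is union-closed, and $|\partial^+\mathcal C|=g|\mathcal C|$. The family $\mathcal U$ is closed under taking supersets, and $\partial^+\mathcal C\subseteq\mathcal U\setminus\mathcal T$. As $w\to\infty$, we have $|\mathcal C|\sim\frac1g\binom w{g-1}$, and so
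\[ \mu(\mathcal U)\to0,\qquad \frac{|\mathcal T|}{|\mathcal U|}\to\frac1{g+1},\qquad\frac{|\partial^+\mathcal C|}{|\mathcal U|}\to\frac g{g+1}. \]

Take as ground set $\lfloor\lambda/\mu(\mathcal U)\rfloor$ disjoint copies of $\mathbb Z_w$. Call the intersections of a set with these copies its \textit{blocks}. Let $\F$ consist of $\emptyset$ and of all the sets that have a block in $\mathcal T$, or at least two blocks in $\mathcal U$.

This family is union-closed. Indeed, let $X,Y\in\F$ be non-empty, and suppose that $X\cup Y$ has fewer than two blocks in $\mathcal U$. Then $X$ and $Y$ each have exactly one block in $\mathcal U$, in the same position. Both of these blocks lie in $\mathcal T$, and so does their union.

If a set has exactly one block in $\mathcal U$, and this block lies in $\partial^+\mathcal C$, then the set belongs to $\partial^+\F\setminus\F$. As $w\to\infty$, the number of blocks of a random set that lie in $\mathcal U$ converges to a Poisson variable with mean $\lambda$. Therefore
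\[ \mu(\F)\to1-(1+\lambda)e^{-\lambda}+\frac{\lambda e^{-\lambda}}{g+1},\qquad \liminf\mu(\partial^+\F\setminus\F)\geq\frac{g}{g+1}\lambda e^{-\lambda}. \]
Letting $g\to\infty$, we obtain
\[ \eta(\rho)\geq\lambda e^{-\lambda}\quad\text{whenever}\quad\rho>1-(1+\lambda)e^{-\lambda}. \]
Since $1-(1+\lambda)e^{-\lambda}<\lambda^2/2$, we may take $\lambda=\sqrt{2\rho}$. This gives the lower bound in Theorem \ref{shadow}. For $\rho=\frac1{16}$, take $\lambda=0.4$. Then $1-(1+\lambda)e^{-\lambda}<0.0616<\frac1{16}$ and $\lambda e^{-\lambda}>0.268$.

\subsection{The upper bound}

Adding $\emptyset$ to a non-empty union-closed family at most doubles its density, and does not decrease $|\partial^+\F\setminus\F|$. So we may assume that $\emptyset\in\F$ and $\mu(\F)\leq\rho\leq\frac12$. Every set $X$ then contains a largest member of $\F$, which we denote by $\intr X$. Put
\[ K(X)=\{i:i\notin\intr(X\cup i)\},\qquad D(X)=X\setminus\intr X=X\cap K(X), \]
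and let $r(X)=|K(X)\setminus X|$. Note that $X\subseteq Y$ implies $K(X)\supseteq K(Y)$, and that $X\in\partial^+\F\setminus\F$ if and only if $|D(X)|=1$. Below, $D$ and $r$ are evaluated at a uniformly random set.

\begin{lemma}\label{faces}
For $0<t<1$, we have $\;t\,\mu(\partial^+\F\setminus\F)\leq\E\big[\,|D|\,t^{|D|}(1-t)^{r}\big]$.
\end{lemma}

\begin{proof}
For $A\in\F$, the sets $S\subseteq[n]\setminus A$ with $\intr(A\cup S)=A$ form a simplicial complex $\Delta_A$. Let $v_A$ be its number of vertices. Then $\sum_Av_A=|\partial^+\F\setminus\F|$. Every set $X$ can be written uniquely as $A\cup S$ with $A\in\F$ and $S\in\Delta_A$, and then $D(X)=S$. Moreover, $r(X)$ is the number of $j\notin S$ with $S\cup j\in\Delta_A$.

Let $R$ contain each vertex of $\Delta_A$ independently with probability $t$. A face $S$ is maximal among the faces inside $R$ with probability $t^{|S|}(1-t)^{r(A\cup S)}$. These maximal faces cover $R$, so
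\[ tv_A=\E|R|\leq\sum_{S\in\Delta_A}|S|\,t^{|S|}(1-t)^{r(A\cup S)}. \]
Now sum over $A$ and divide by $2^n$.
\end{proof}

For $x,y\in\{0,1,2\}^n$, let $\kappa(x,y)$ be the number of $i$ with $x_i+y_i\geq3$.

\begin{lemma}\label{tensor}
Let $0<s\leq\frac13$. Give $\{0,1,2\}^n$ the product measure in which $0,1,2$ have probabilities $2s$, $1-3s$, $s$. If $\alpha,\beta$ are non-negative functions with $\alpha(x)\beta(y)\leq C\,2^{\kappa(x,y)}$ for all $x,y$, where $C>0$, then $\E\alpha\cdot\E\beta\leq C$.
\end{lemma}

\begin{proof}
First let $n=1$, and put $z_{uv}=\alpha(u)\beta(v)/C$. Then $z_{21},z_{12},z_{22}\leq2$, and all the other $z_{uv}$ are at most $1$. We have $z_{21}z_{10}=z_{20}z_{11}\leq1$. Since $z+2/z\leq3$ for $1\leq z\leq2$, it follows that $z_{21}+2z_{10}\leq3$. In the same way, $z_{12}+2z_{01}\leq3$. From $z_{22}z_{00}=z_{20}z_{02}\leq1$ we get $z_{22}+4z_{00}\leq5$. In each of these three inequalities, the coefficients are proportional to the probabilities of the pairs $(u,v)$. Hence the average of $z_{uv}$ is at most $1$.

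For general $n$, fix the last coordinates $u,v$ and use induction on the other coordinates. The resulting averages satisfy the hypothesis for $n=1$.
\end{proof}

\begin{lemma}\label{root}
For $0<s\leq\frac13$, we have $\;\E\big[s^{|D|}(1-2s)^r\big]\leq\sqrt\rho$.
\end{lemma}

\begin{proof}
For $x\in\{0,1,2\}^n$, let $\Pp_x$ be the family of sets $X$ such that $x_i\geq1$ for all $i\in K(X)$, and $x_i=2$ for all $i\in D(X)$. Under the measure of Lemma \ref{tensor}, the average of $\mu(\Pp_x)$ is $\E[s^{|D|}(1-2s)^r]$.

Let $X\in\Pp_x$, $Y\in\Pp_y$ and $i\in D(X\cup Y)$. Then $i\in K(X)\cap K(Y)$, and $i$ lies in $X$ or in $Y$. So $x_i+y_i\geq3$. Thus every member of $\Pp_x\vee\Pp_y$ is the union of a member of $\F$ and a subset of a fixed set of size $\kappa(x,y)$. By (\ref{daykin}),
\[ \mu(\Pp_x)\mu(\Pp_y)\leq\mu(\Pp_x\vee\Pp_y)\leq\rho\,2^{\kappa(x,y)}. \]
Apply Lemma \ref{tensor} with $\alpha(x)=\beta(x)=\mu(\Pp_x)$.
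\end{proof}

To finish, let $L=\lceil\sqrt{\log(1/\rho)}\,\rceil$, $t=2^{-L}$ and $s=t/2$. We split the expectation in Lemma \ref{faces} according to the size of $D$. By Lemma \ref{root}, the sets with $|D|\leq L$ contribute at most $L2^L\sqrt\rho$. The other sets contribute at most $(L+1)t^{L+1}\leq(L+1)t\rho$. Dividing by $t$, we get
\[ \mu(\partial^+\F\setminus\F)\leq L4^L\sqrt\rho+(L+1)\rho. \]
This completes the proof of Theorem \ref{shadow}.

\section{Equivalent forms of Frankl's conjecture}

The main step is to turn a random union-closed family into a single one with nearly the same frequencies. We build the new family from many large classes, in such a way that unions of different classes add few sets. This counting principle appears in a construction of Kahn, which is described and extended in \cite{Wang}. Mixing with the full set also appears in the examples of \cite{Sawin}.

\begin{lemma}\label{mixing}
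Let $\G$ be a random non-empty union-closed subfamily of $2^{[n]}$, equal to $\{[n]\}$ with positive probability. Let $h_r$ be the expected logarithm of the size of the join $\vee$ of $r$ independent copies of $\G$. Suppose that $h_r<h_1$ for all $r\geq2$, and that $\E\,p_i(\G)<\frac12$ for all $i$. Then Conjecture \ref{frankl} is false.
\end{lemma}

\begin{proof}
For each $k$, choose a list $\G_1,\dots,\G_k$ of possible values of $\G$, so that its empirical distribution tends to the law of $\G$ as $k\to\infty$. Let $h_r^{(k)}$ be the average of $\log|\bigvee_{j\in R}\G_j|$ over the $r$-element sets $R\subseteq[k]$. For each fixed $r$, we have $h_r^{(k)}\to h_r$. A join that involves $\{[n]\}$ has size one. Hence there is $\pi>0$ such that $h_r^{(k)}\leq n(1-\pi)^r$ for all large $k$ and all $r\leq k$. Since $h_1>h_2\geq0$, we can fix $k$ such that
\begin{equation}\label{finite}
h_r^{(k)}<h_1^{(k)}\ \ (2\leq r\leq k),\qquad h_1^{(k)}>0,\qquad\frac1k\sum_{j=1}^kp_i(\G_j)<\frac12\ \ (i\in[n]).
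\end{equation}

Take a disjoint copy of $[n]$ for each pair $(\sigma,\ell)\in S_k\times[N]$, where $N$ is large. For each non-empty $R\subseteq[k]$, let $\Hh_R$ be the family of sets whose intersection with the copy $(\sigma,\ell)$ lies in $\bigvee_{j\in R}\G_{\sigma(j)}$, for every $(\sigma,\ell)$. Since $\G_j\vee\G_j=\G_j$, we have $\Hh_R\vee\Hh_{R'}=\Hh_{R\cup R'}$. Therefore $\Hh=\bigcup_R\Hh_R$ is union-closed. Moreover,
\[ \log|\Hh_R|=N\,k!\;h_{|R|}^{(k)}. \]
So the $k$ families $\Hh_{\{j\}}$ have equal sizes, and by (\ref{finite}) all the other $\Hh_R$ are negligible in comparison as $N\to\infty$. The overlaps are also negligible, because $\Hh_{\{j\}}\cap\Hh_{\{j'\}}\subseteq\Hh_{\{j,j'\}}$. Hence element $i$ of the copy $(\sigma,\ell)$ has frequency
\[ \frac1k\sum_{j=1}^kp_i(\G_{\sigma(j)})+o(1) \]
in $\Hh$, uniformly in $i,\sigma,\ell$. For large $N$, these frequencies are all below $\frac12$, and $|\Hh|\geq2$.
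\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalent}]
Conjecture \ref{frankl} is trivial for a family with one member, so any counterexample has at least two.

\medskip\noindent\textit{(a) implies (d).} Suppose that $\G$ violates (d), and define $h_r$ as in Lemma \ref{mixing}. Then $h_1>0$, and we can choose $\theta$ with $h_2/(2h_1)<\theta<1-p$. Put $t=\frac1{20}$ and $z=\frac12-\theta t$. Let $\widetilde\G$ be a sample of $\G$ with probability $t$, the family $\{\emptyset\}$ with probability $z$, and the family $\{[n]\}$ otherwise. The corresponding quantities satisfy $\tilde h_1=th_1$ and
\[ \tilde h_2=t^2h_2+2tzh_1=th_1+t^2(h_2-2\theta h_1)<\tilde h_1. \]
The size of a join is at most the product of the sizes, and it equals one if $\{[n]\}$ is involved. So for $r\geq3$,
\[ \tilde h_r\leq r(z+t)^{r-1}th_1\leq r(0.55)^{r-1}\tilde h_1<\tilde h_1. \]
Finally,
\[ \E\,p_i(\widetilde\G)\leq tp+(1-t-z)=\tfrac12-t(1-p-\theta)<\tfrac12. \]
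By Lemma \ref{mixing}, (a) is false.

\medskip\noindent\textit{(d) implies (e).} Let $\G$ equal $\F$ with probability $\frac12$. Otherwise, let $\G$ be the family whose only member is $[n]\setminus J$, for a sample of $J$. Then $\E\,p_i(\G)\leq\frac12$ for all $i$. Since $\F\vee\F=\F$ and $|\F\vee\{[n]\setminus J\}|=\big|\F|_J\big|$, statement (d) with $p=\frac12$ reads
\[ \tfrac14\log|\F|+\tfrac12\E\log\big|\F|_J\big|\geq\tfrac12\log|\F|. \]
This is (e).

\medskip\noindent\textit{(e) implies (f).} Let $J=\{i:p_i(\F)\geq U\}$, where $U$ is uniform in $[0,1]$. As $k\leq\log|\F|$, we have
\[ \log\big|\F|_J\big|\leq\min\{|J|,\log|\F|\}\leq\frac{\log|\F|}{k}\min\{|J|,k\}. \]
The expectation of $\min\{|J|,k\}$ is the sum of the $k$ largest frequencies. By (e), this sum is at least $k/2$.

\medskip\noindent\textit{(f) implies (a).} Take $k=1$.

\medskip\noindent\textit{(a) implies (c).} Suppose that $\F,w$ violate (c), and normalize $w$ to a probability measure $\nu$. Then $|\F|\geq2$, so $h=H(\nu)>0$. For small $\varepsilon>0$ and large $N$, put
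\[ \Hh=\Big\{(A_1,\dots,A_N)\in\F^N:\ \prod_j\nu(A_j)\geq2^{-N(h+\varepsilon)}\Big\}, \]
viewed as a family on $N$ disjoint copies of the ground set. It is union-closed, because $\nu(A\cup B)\geq\nu(A)$ for $A,B\in\F$. By the law of large numbers, the members of $\Hh$ with $\prod_j\nu(A_j)\leq2^{-N(h-\varepsilon)}$ have total $\nu^N$-measure at least $\frac12$. So $\log|\Hh|\geq N(h-2\varepsilon)$.

Under the uniform measure on $\Hh$, all the $A_j$ have the same law $\nu'$. Subadditivity of entropy gives $H(\nu')\geq h-2\varepsilon$, and the definition of $\Hh$ gives $\sum_A\nu'(A)\log(1/\nu(A))\leq h+\varepsilon$. Hence the relative entropy of $\nu'$ with respect to $\nu$ is at most $3\varepsilon$. By Pinsker's inequality, if $\varepsilon$ is small then every element has probability less than $\frac12$ under $\nu'$. Thus $\Hh$ is a counterexample to (a).

\medskip\noindent\textit{(c) implies (b).} Suppose that $\nu$ violates (b), and let $\F$ be its support. Take distinct $X,Y\in\F$. Start from the coupling $A=B$, and move a small mass $\varepsilon$ from each of $(X,X)$ and $(Y,Y)$ to each of $(X,Y)$ and $(Y,X)$. Both marginals remain $\nu$, and the law of $A\cup B$ becomes
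\[ \nu+\varepsilon(2\cdot\mathbf 1_{X\cup Y}-\mathbf 1_X-\mathbf 1_Y). \]
If $X\cup Y\notin\F$, the entropy increases by $2\varepsilon\log(1/\varepsilon)-O(\varepsilon)>0$. If $X\subset Y$, it changes by $\varepsilon\log(\nu(X)/\nu(Y))+O(\varepsilon^2)$. As no increase is possible, $\F$ is union-closed and $\nu$ is non-decreasing on $\F$. Since $|\F|\geq2$, the pair $\F,\nu$ violates (c).

\medskip\noindent\textit{(b) implies (a).} As noted in \cite{Sawin}, the uniform measure on a counterexample to (a) violates (b), because $H(A\cup B)\leq\log|\F|$.

\medskip\noindent\textit{(a) is equivalent to (g).} One direction is trivial. For the other, let $\F\subseteq2^{[k]}$ be a counterexample to (a). We may assume that $\emptyset\notin\F$: pass to a large Cartesian power of $\F$ and delete $\emptyset$, which changes the frequencies by an arbitrarily small amount. For $n>k$, the family
\[ \{\emptyset\}\cup\{A\cup S:A\in\F,\ S\subseteq[n]\setminus[k]\} \]
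is union-closed and has no abundant element. Its density is at least $|\F|/2^k$, for every $n$, which contradicts (g).
\end{proof}

\begin{rem}
The proof that (a), (b) and (c) are equivalent works with any constant $0<c\leq\frac12$ in place of $\frac12$. So the best constant obtainable from couplings of arbitrary measures is exactly the best constant in Frankl's problem.
\end{rem}

\section{Conclusion}

Statement (d) of Theorem \ref{equivalent} is tight in many cases. Let $\G$ be a random subcube in which each coordinate is free with probability $\varepsilon$, fixed to $0$ with probability $a$, and fixed to $1$ otherwise. Then $1-p=a+\varepsilon/2$, and both sides of (d) equal $n\varepsilon(2a+\varepsilon)$. On the other hand, a violation of (d) or (e) on a ground set of any size would yield a counterexample to Conjecture \ref{frankl}, on a much larger ground set. It therefore seems worthwhile to test these statements by computer for small $n$, even in the range where Conjecture \ref{frankl} has been verified.

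Theorem \ref{influence} requires the influences to be polynomially small in the density. We expect that a dimension-free condition is enough.

\begin{conj}
There is an absolute constant $\varepsilon>0$ such that every non-empty union-closed family $\F\subseteq2^{[n]}$ with $n\geq1$ and $\max_i\delta_i\leq\varepsilon$ has an abundant element.
\end{conj}

Together with the first inequality of Theorem \ref{influence}, this would extend Corollary \ref{transitive} to all transitive families with $|\F|\geq2^{(1-\varepsilon/4)n}$. Finally, we do not know whether the subpolynomial factor in Theorem \ref{shadow} is needed. Is $\eta(\rho)=O(\sqrt\rho)$?

\end{document}
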